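\documentclass[12pt]{report}
\usepackage{amsmath,amsthm,amssymb,fullpage,hyperref}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Hess}{\operatorname{Hess}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[chapter]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{Limits and Closures of Transnormal Decompositions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Abstract}
A partition of a Riemannian manifold into submanifolds is transnormal if a geodesic orthogonal to one of them is orthogonal to all that it meets. We show that a Gromov--Hausdorff limit of transnormal submetries is transnormal, even if the bases collapse. This answers a question of Kapovitch and Lytchak. The total spaces need only a common lower curvature bound, and they too may collapse, provided that their limit is a Riemannian manifold.

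We then treat transnormal partitions of a complete manifold whose leaves are only $C^1$ and need not be closed. We show that the leaf closures are the fibres of a transnormal submetry. In particular they are $C^{1,1}$ submanifolds, and they are smooth if the leaves are. This extends Molino's theorem on leaf closures from singular Riemannian foliations to all transnormal systems, and addresses a question of Lytchak and Wilking.

\chapter{Introduction}

Orbits of isometric actions, fibres of Riemannian submersions, and leaves of singular Riemannian foliations all form transnormal partitions. Two natural operations on such partitions are to pass to a limit and to replace the leaves by their closures. For isometric actions on a fixed manifold both are harmless, since a closed subgroup of a Lie group is a Lie group. Without a group it is not clear that the resulting sets are manifolds. A limit of equidistant decompositions is equidistant, but an equidistant decomposition of the plane can have a closed ray as one of its members.

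Kapovitch and Lytchak proved that transnormality survives a limit in which the leaf spaces do not collapse \cite[Corollary 12.6]{KL}. They asked whether the same holds in general, for total spaces of the same dimension and with the same curvature bounds \cite[Question 1.11]{KL}. Lytchak and Wilking later showed that a submetry is transnormal if its regular fibres are $C^2$ \cite[Theorem 1.4]{LW}. This does not settle the question, as the regular fibres of a limit are only known to be $C^{1,1}$.

As for closures, Molino \cite{Mo} proved that the leaf closures of a singular Riemannian foliation are submanifolds and form a transnormal system. Alexandrino and Radeschi \cite{AR} proved that they again form a singular Riemannian foliation. Both results start from smooth vector fields spanning the tangent spaces of the leaves. For the transnormal systems introduced by Bolton \cite{Bo}, the existence of such vector fields is an open problem (see \cite{Wi} and \cite[Question 1.9]{LW}). Lytchak and Wilking asked how much of the theory of submetries extends to transnormal decompositions with $C^1$, possibly non-closed, leaves \cite[Question 1.13]{LW}.

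In Chapter~\ref{ch:sub} we review submetries and prove a criterion for transnormality (see Proposition~\ref{p:criterion}). The criterion asks only for the existence of certain geodesics, so it behaves well under limits. Its proof moves a normal geodesic from an arbitrary point of a fibre to a point where the fibre is known to be non-singular.

In Chapter~\ref{ch:lim} we answer the question of Kapovitch and Lytchak affirmatively (see Theorem~\ref{t:limit}). We use neither a common upper curvature bound nor the equality of dimensions.

In Chapter~\ref{ch:clo} we study transnormal systems with $C^1$ leaves, assuming no regularity across the leaves. We show that the leaves of maximal dimension form a $C^{1,1}$ Riemannian foliation of an open dense set, and that the leaf closures are the fibres of a transnormal submetry (see Theorem~\ref{t:closure}). The structure theory of \cite{KL} and \cite{LW} therefore applies to the closures. If the leaves are smooth, then so are their closures (see Theorem~\ref{t:smooth}). We do not construct spanning vector fields, and that problem remains open.

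Statement numbers in \cite{KL} and \cite{LW} refer to the arXiv versions.

\chapter{Submetries}\label{ch:sub}

Our reference for this chapter is \cite{KL}, and we adopt its regularity convention here and in Chapter~\ref{ch:lim}. A Riemannian manifold has curvature locally bounded from both sides in the sense of Alexandrov; a $C^{1,1}$ metric suffices. All manifolds are connected, complete, and without boundary. Geodesics have unit speed unless stated otherwise. They are defined on all of $\RR$, they do not branch, and a short geodesic arc is the unique shortest path between its endpoints.

\section{Fibres and Normal Geodesics}

\begin{definition}[Submetry]
A surjection $P:M\to Y$ onto a metric space is a \emph{submetry} if
$$d(x,P^{-1}(y))=d(P(x),y)\qquad\text{for all }x\in M,\ y\in Y.$$
Submetries correspond to partitions of $M$ into closed sets such that the distance from any one set is constant on each of the others.
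\end{definition}

A shortest path in $Y$ starting at $P(x)$ lifts to a shortest path of the same length starting at $x$ (see \cite[Section 2.4]{KL}).

\begin{definition}[Transnormal Submetry]
Let $L$ be a fibre of a submetry $P$ defined on a Riemannian manifold. A unit vector $v$ at $x\in L$ is \emph{normal} if $d(\exp(tv),L)=t$ for all small $t>0$. We call $P$ \emph{transnormal} if each fibre is a $C^{1,1}$ submanifold, whose components may have different dimensions.
\end{definition}

\begin{example}[Distance from a Ray]\label{x:ray}
The distance from a closed ray is a submetry $\RR^2\to[0,\infty)$. It is not transnormal. At the endpoint of the ray there are normal vectors whose negatives are not normal.
\end{example}

\begin{theorem}[Structure of Fibres]\label{t:fibres}
Let $L$ be a fibre of a submetry defined on a Riemannian manifold.
\begin{enumerate}
\item Each tangent cone $T_xL$ is convex, and the normal vectors at $x$ are the unit vectors of its polar cone.
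\item There is a point $z\in L$ at which $T_zL$ is a linear subspace.
\item If every tangent cone of $L$ is a linear subspace, then $L$ is a $C^{1,1}$ submanifold.
\end{enumerate}
\end{theorem}
\begin{proof}
Fibres have positive reach by \cite[Theorem 1.1]{KL}. For these properties of sets of positive reach see \cite[Theorem 4.8 and Remark 4.15]{Fe}, \cite[Proposition 1.4]{Ly}, and \cite[Section 6]{KL}.
\end{proof}

\begin{theorem}[Equifocality -- Kapovitch--Lytchak]\label{t:equifocal}
A submetry $P$ is transnormal if and only if every geodesic that starts normally to a fibre is normal to all fibres it meets. In this case, if two such geodesics satisfy $P\circ c=P\circ\tilde c$ on a non-trivial interval, then $P\circ c=P\circ\tilde c$ on $\RR$.
\end{theorem}
\begin{proof}
See \cite[Theorem 1.9 and Proposition 12.7]{KL}.
\end{proof}

\section{A Criterion for Transnormality}

Let $P:M\to Y$ be a submetry. Consider a fibre $L$, a number $\eps>0$, and a geodesic $c$ such that
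\begin{equation}\label{e:normal}
c(0)\in L,\qquad d(c(2\eps),L)=2\eps.
\end{equation}
Then $P\circ c$ is an isometric embedding on $[0,2\eps]$. Moreover, $c|_{[0,\eps]}$ is the only shortest path from $L$ to $c(\eps)$. Indeed, any such path followed by $c|_{[\eps,2\eps]}$ is a shortest path, and geodesics do not branch.

\begin{proposition}[Transnormality Criterion]\label{p:criterion}
Assume that for all $L$, $\eps$, $c$ satisfying \eqref{e:normal}, and for every $w$ in the fibre through $c(\eps)$, there is a geodesic $\tilde c$ with $\tilde c(\eps)=w$ and $P\circ\tilde c=P\circ c$ on $\RR$. Then $P$ is transnormal.
\end{proposition}
\begin{proof}
Fix a fibre $L$ and a normal vector $v$ at $x\in L$. We show that $-v$ is normal. The geodesic $c(t)=\exp(tv)$ satisfies \eqref{e:normal} for some $\eps$. Choose $z\in L$ such that $T_zL$ is a linear subspace. Choose $w$ in the fibre through $c(\eps)$ with $d(z,w)=\eps$, and let $\tilde c$ be given by the hypothesis.

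A shortest path from $z$ to $w$, followed by $\tilde c|_{[\eps,2\eps]}$, has length $2\eps$ and ends at distance $2\eps$ from $L$. It is therefore a geodesic arc, and so $\tilde c(0)=z$. Since $P\circ\tilde c=P\circ c$, we have
$$d(\tilde c(t),L)=d(c(t),L)\qquad\text{for all }t\in\RR.$$
Taking $t>0$ shows that $\tilde c'(0)$ is normal at $z$. By the choice of $z$, so is $-\tilde c'(0)$. Taking $t<0$ now shows that $-v$ is normal at $x$.

Thus the polar cone of $T_xL$ is a linear subspace, and hence so is $T_xL$. Since $x$ is arbitrary, Theorem~\ref{t:fibres} completes the proof.
\end{proof}

\chapter{Limits of Transnormal Submetries}\label{ch:lim}

We say that submetries $P_i:M_i\to Y_i$ \emph{converge} to $P:M\to Y$ if $M_i\to M$ and $Y_i\to Y$ in the pointed Gromov--Hausdorff sense, and $x_i\to x$ implies $P_i(x_i)\to P(x)$. The fibres then converge as well: if $x_i\to x$ and $P(w)=P(x)$, then there are points $w_i\to w$ with $P_i(w_i)=P_i(x_i)$. To see this, take any sequence converging to $w$ and move each term to a nearest point of the fibre through $x_i$.

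\section{Limits of Geodesics}

Under collapse, a limit of geodesics can have speed less than one. The next lemma shows that this does not happen if the limit has unit speed on some interval. The argument is a standard one from the theory of quasigeodesics (see \cite{Pe}).

\begin{lemma}[Limits of Geodesics]\label{l:geod}
Let $M_i$ be Riemannian manifolds with a common lower curvature bound that converge to a Riemannian manifold $M$. Let geodesics $c_i$ of $M_i$ converge locally uniformly to a curve $c:\RR\to M$. If $c$ agrees with a geodesic $\gamma$ on a non-trivial interval, then $c=\gamma$.
\end{lemma}
\begin{proof}
Rescale so that the lower bound is $-1$. For $p\in M$, the function $F(t)=\cosh d(p,c(t))$ satisfies $F''\leq F$ as a distribution. This is because the inequality holds for each $c_i$ by Toponogov's theorem, and passes to the limit.

Assume that the interval of agreement has a finite right endpoint $t_0$ and cannot be enlarged to the right. Choose $\delta>0$ such that $c=\gamma$ on $[t_0-\delta,t_0]$, and such that $\gamma|_{[t_0-\delta,t_0+\delta]}$ is the unique shortest path between its endpoints. Take $p=\gamma(t_0+\delta)$ and $G(t)=\cosh(t_0+\delta-t)$. Then $G''=G$, and $F=G$ on $[t_0-\delta,t_0]$. In terms of the non-negative measure $\mu=F-F''$,
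$$F(t)-G(t)=-\int_{[t_0,t]}\sinh(t-s)\,d\mu(s)\leq0\qquad(t\geq t_0).$$
Hence $c(t_0+\delta)=p$. Since $c$ is $1$-Lipschitz, it is a shortest path on $[t_0-\delta,t_0+\delta]$, and so equals $\gamma$ there. This is a contradiction. The same argument applies to the left.
\end{proof}

\section{The Limit Theorem}

\begin{theorem}[Limits are Transnormal]\label{t:limit}
Let $M_i$ be Riemannian manifolds, of any dimensions, with a common lower curvature bound. Let transnormal submetries $P_i:M_i\to Y_i$ converge to a submetry $P:M\to Y$, where $M$ is a Riemannian manifold. Then $P$ is transnormal.
\end{theorem}
\begin{proof}
Fix $L$, $\eps$, $c$, and $w$ as in Proposition~\ref{p:criterion}. Choose fibres $L_i$ of $P_i$ converging to $L$. Choose points $x_i\to c(\eps)$ and $w_i\to w$ with $P_i(w_i)=P_i(x_i)$. Then $\ell_i:=d(x_i,L_i)$ tends to $\eps$.

Let $c_i$ be a geodesic whose restriction to $[\eps-\ell_i,\eps]$ is a shortest path from $L_i$ to $x_i$. This arc projects to a shortest path in $Y_i$. Lift that path so that it ends at $w_i$, and extend the lift to a geodesic $\tilde c_i$. Both geodesics are normal to $L_i$, so Theorem~\ref{t:equifocal} gives
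$$P_i\circ\tilde c_i=P_i\circ c_i\qquad\text{on }\RR.$$

Pass to a subsequence along which $c_i$ and $\tilde c_i$ converge locally uniformly. On $[0,\eps]$ the limit of $c_i$ is a shortest path from $L$ to $c(\eps)$, and so agrees with $c$. By Lemma~\ref{l:geod} it agrees with $c$ on $\RR$. The limit $\tilde c$ of $\tilde c_i$ therefore satisfies $\tilde c(\eps)=w$ and $P\circ\tilde c=P\circ c$.

It remains to see that $\tilde c$ is a geodesic. It is $1$-Lipschitz, and its projection is an isometric embedding on $[0,2\eps]$. So it is a geodesic arc on that interval, and Lemma~\ref{l:geod} applies again. By Proposition~\ref{p:criterion} we are done.
\end{proof}

\begin{corollary}[Compactness]
Every sequence of transnormal submetries defined on a fixed compact Riemannian manifold, with arbitrary bases, has a subsequence converging to a transnormal submetry.
\end{corollary}
\begin{proof}
The pseudo-metrics $d(P_i(x),P_i(y))$ are $1$-Lipschitz in each variable. A subsequence converges uniformly, and the quotient map defined by the limit is a submetry. Apply Theorem~\ref{t:limit}.
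\end{proof}

\begin{remark}
Singular Riemannian foliations with closed leaves give transnormal submetries. So under the hypotheses of Theorem~\ref{t:limit}, every limit of their leaves is a $C^{1,1}$ submanifold. In particular, Example~\ref{x:ray} is not such a limit.
\end{remark}

\chapter{Closures of Transnormal Systems}\label{ch:clo}

In this chapter $M$ is a complete connected $n$-manifold with a smooth metric. We want to apply Proposition~\ref{p:criterion} to the closures of leaves that are not themselves closed. Theorem~\ref{t:equifocal} is not available for such leaves, and at the outset we do not know that their closures form a partition.

We first use the Baire category theorem to find points near which the leaves form a foliation. We then use Jacobi fields to spread this property along normal geodesics and along leaves. For smooth leaves, the elementary facts about distance functions in Section~\ref{s:vert} are classical (compare \cite{Bo}, \cite{Mo}).

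\section{Vertical Curves}\label{s:vert}

\begin{definition}[Transnormal System]
Let $\F$ be a partition of $M$ into connected, injectively immersed $C^1$ submanifolds without boundary, called \emph{leaves}. Write $L_x$ for the leaf through $x$, and set $V_x=T_xL_x$ and $H_x=V_x^\perp$. We call $\F$ a \emph{transnormal system} if $H=\bigcup_xH_x$ is invariant under the geodesic flow. Vectors in $H$, and geodesics tangent to them, are \emph{horizontal}.
\end{definition}

The dimension of the leaves may vary. We do not assume that the leaves are complete, nor that $V_x$ depends on $x$ in any regular way. Fix a transnormal system $\F$.

\begin{definition}[Plaques and Vertical Maps]
A \emph{plaque} is a connected open subset $Q$ of a leaf whose closure in that leaf is compact. Let $\partial Q$ be its boundary in the leaf, and set
$$\Omega_Q=\{x\in M\mid d_Q(x)<d_{\partial Q}(x)\}.$$
Here $d_A$ denotes the distance from $A$, and $d_\emptyset=\infty$. A map from a connected space into $M$ is \emph{vertical} if it is a continuous map into a single leaf, with the manifold topology of that leaf. A set is \emph{saturated} if it is a union of leaves.
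\end{definition}

The set $\Omega_Q$ is open, and the zero set of $d_Q$ in $\Omega_Q$ is $Q$.

\begin{lemma}[Distance Functions are First Integrals]\label{l:integral}
Let $\alpha$ be either a vertical curve, or a Lipschitz curve with $\alpha'(a)\in V_{\alpha(a)}$ for almost every $a$. If $Q$ is a plaque and $\alpha$ lies in $\Omega_Q$, then $d_Q\circ\alpha$ is constant. If $C$ is a non-empty closed saturated set, then $d_C\circ\alpha$ is constant.
\end{lemma}
\begin{proof}
Leaves are locally connected by $C^1$ paths, so it is enough to treat the Lipschitz case. Let $A$ be $Q$ or $C$. Take $a$ at which $\alpha'(a)\in V_{\alpha(a)}$ and $d_A\circ\alpha$ is differentiable. If $d_A(\alpha(a))=0$, then $a$ is a minimum and the derivative vanishes.

Otherwise, take a shortest geodesic from $A$ to $\alpha(a)$. The set $A$ contains a neighbourhood of its initial point in the leaf, so this geodesic is horizontal. In particular it is orthogonal to $\alpha'(a)$. For an interior point $p$ of the geodesic, $d_A(p)+d(p,\cdot)$ is an upper bound for $d_A$ that is smooth near $\alpha(a)$ and attained there. Its derivative along $\alpha'(a)$ is zero, and hence so is that of $d_A\circ\alpha$.
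\end{proof}

\begin{lemma}[Recognising Vertical Maps]\label{l:vertical}
\leavevmode
\begin{enumerate}
\item A Lipschitz curve almost everywhere tangent to the leaves is vertical.
\item A uniform limit of vertical curves is vertical.
\item A continuous map on a ball in $\RR^k$ is vertical if it is vertical on every segment.
\item Every leaf is complete in its intrinsic metric.
\end{enumerate}
\end{lemma}
\begin{proof}
For the first three statements, fix a point of the domain and a plaque $Q$ through its image. Near this point the map takes values in $\Omega_Q$, and Lemma~\ref{l:integral} shows that $d_Q$ vanishes along it. So locally the map takes values in $Q$, which is embedded. The claims follow by connectedness.

A path of finite length in a leaf, parametrised by arc length on a half-open interval, extends to a Lipschitz curve in $M$. The extension is vertical by (1), and this gives (4).
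\end{proof}

\section{Regular Points}

\begin{definition}[Regular Points]
A point is \emph{regular} if, on some neighbourhood of it, $H_y$ has constant dimension and depends continuously on $y$.
\end{definition}

Call a smooth chart $(u,w)$ with values in $\RR^k\times\RR^m$, $k+m=n$, \emph{flat} if the metric differs from the Euclidean one by at most $1/100$ on its domain. By a \emph{graph} over an open ball $D\subseteq\RR^k$ we mean the graph, in such a chart, of a $\frac1{100}$-Lipschitz map $D\to\RR^m$.

\begin{proposition}[Local Structure]\label{p:local}
A point $x$ is regular if and only if, in some flat chart, a neighbourhood of $x$ is covered by plaques that are graphs over a single ball $D$. In this case the following hold.
\begin{enumerate}
\item There is a ball $B=B(x,\rho)$ such that, for each of these graphs $Q$ meeting $B$, we have $B\subseteq\Omega_Q$, the function $d_Q$ is $C^{1,1}$ with unit gradient on $B\smallsetminus Q$, and $d_Q(\exp_pv)=|v|$ for $p\in Q\cap B$ and $v\in H_p$ with $|v|\leq2\rho$.
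\item There are $C^{1,1}$ coordinates $(u,f)$ from a neighbourhood of $x$ onto a product of balls, such that $\nabla f_1,\dots,\nabla f_m$ span $H$ and the functions $\langle\nabla f_i,\nabla f_j\rangle$ depend only on $f$. If the leaves are smooth, then these coordinates are smooth.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $x$ be regular. Choose a flat chart about $x$ in which each $V_y$ is the graph of a linear map of norm at most $1/100$. Then $u$ is a local diffeomorphism on each leaf. Let $D$ be a small ball about $u(x)$, and let $y$ be close to $x$. Segments from $u(y)$ to points of $D$ lift to $L_y$, because partial lifts have bounded speed, stay in the chart, and lie in a complete leaf. The lifts form a graph over $D$ that is open in $L_y$. After shrinking $D$, these graphs are plaques.

Conversely, assume that such graphs are given. We prove (1) and (2), and (2) implies that $x$ is regular. Choose $\rho$ so small that $B(x,20\rho)$ is covered by the graphs and lies in $\Omega_Q$ for every graph $Q$ meeting it. For $y\in B(x,10\rho)$ the space $H_y$ is almost parallel to $\{0\}\times\RR^m$. Shrinking $\rho$, we may therefore assume that $5\rho$ is less than the injectivity radius at $y$, and that the disc $\{\exp_yv\mid v\in H_y,\ |v|\leq5\rho\}$ meets each graph at most once. If $\exp_yv$ lies in this disc and on a graph $Q$, then a shortest geodesic from $y$ to $Q$ is horizontal and also ends in the disc. Hence
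\begin{equation}\label{e:min}
d_Q(y)=|v|.
\end{equation}

Reversing geodesics in \eqref{e:min} gives the last claim of (1). Now let $Q$ meet $B$, let $y\in B\smallsetminus Q$, and let $p$ be a point of $Q$ nearest to $y$. Extend the geodesic from $p$ through $y$ to length $5\rho$, and call its endpoint $y^+$. By \eqref{e:min}, $d_Q(y^+)=5\rho$. Thus
$$5\rho-d(\cdot,y^+)\leq d_Q\leq d(\cdot,p),$$
with equality at $y$. Away from $Q$ these supporting functions have locally uniformly bounded Hessians. So $d_Q$ is $C^{1,1}$ there, with unit horizontal gradient.

For (2), choose an orthonormal basis $e_1,\dots,e_m$ of $H_x$. Let $Q_i$ be a graph through $\exp_x(-\rho e_i/2)$, and set $f_i=d_{Q_i}$. Then $\nabla f_i(x)=e_i$. So $(u,f)$ are coordinates near $x$, and the $\nabla f_i$ span $H$. If $Q_i$ is smooth, then so is $f_i$, since $x$ lies before the cut locus of $Q_i$.

Let $y$ and $\tilde y$ be close to $x$ and on the same level set of $f$. They are joined by a vertical curve in $B$. Let $y(t)$ be the gradient line of $f_i$ from $y$, which is a horizontal geodesic, and let $Q(t)$ be a graph through $y(t)$. For small $t>0$ we have $d_{Q(t)}(\tilde y)=d_{Q(t)}(y)=t$. A point $\tilde y(t)\in Q(t)$ nearest to $\tilde y$ is joined to $y(t)$ in $Q(t)\cap B(x,20\rho)$, so $f(\tilde y(t))=f(y(t))$. In particular $f_i(\tilde y(t))=f_i(\tilde y)+t$, and so $\tilde y(t)$ is the gradient line of $f_i$ from $\tilde y$. Differentiating $f_j(\tilde y(t))=f_j(y(t))$ at $t=0$ completes the proof.
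\end{proof}

We call a neighbourhood as in (2) a \emph{box}. The level sets of $f$ in a box are open subsets of leaves.

\begin{lemma}[Transversals Contain Regular Points]\label{l:baire}
Let $\Sigma$ be a non-empty smooth submanifold such that $V_y+T_y\Sigma=T_yM$ for all $y\in\Sigma$. Then $\Sigma$ contains a regular point. In particular, regular points are dense in $M$.
\end{lemma}
\begin{proof}
There is a countable list of flat charts, each with an open ball $D$ and a closed ball $D'$ such that $\overline D\times D'$ lies in the chart, with the following property. Every point of $M$ lies on a plaque that is the graph of a map $D\to D'$ for some member of the list. By the Baire category theorem, one member serves all points of a dense subset $X$ of a non-empty open set $\Sigma'\subseteq\Sigma$. For $y\in X$, denote the plaque by $Q_y$ and the map by $g_y$.

Fix $z\in X$ and a ball $D_0$ about $u(z)$ with $\overline{D_0}\subseteq D$. Let $\eta>0$ be less than the distance from $D_0\times D'$ to $\partial D\times D'$. Shrink $\Sigma'$ about $z$ so that it lies over $D_0$ and has diameter less than $\eta$. For $y\in\Sigma'\smallsetminus X$, let $g_y$ be a uniform limit of maps $g_{y_j}$ with $y_j\in X$ and $y_j\to y$. Its graph passes through $y$, and is vertical by Lemma~\ref{l:vertical}.

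For $y\in\Sigma'$ and $y'\in X$, Lemma~\ref{l:integral} and connectedness show that the graph of $g_y|_{D_0}$ is at constant distance from $Q_{y'}$. Therefore
$$\sup_{D_0}|g_y-g_{y'}|\leq C\,d(y,y')$$
with $C$ depending only on the chart and the balls. Passing to limits, this holds for all $y'\in\Sigma'$. So $g_y|_{D_0}$ depends continuously on $y$.

Next we show that these graphs cover a neighbourhood of $z$. By transversality there is a small closed $m$-disc $T\subseteq\Sigma'$ centred at $z$ on which $y\mapsto w(y)-g_z(u(y))$ is a $C^1$ embedding. Fix $u^*\in D_0$, put $u_t=(1-t)u(y)+tu^*$, and consider the homotopy
$$h_t(y)=g_y(u_t)-g_z(u_t),\qquad y\in T.$$
The map $h_0$ is the embedding above. For $y\in\partial T$, the graph of $g_y|_{D_0}$ stays at distance $d(y,Q_z)>0$ from $Q_z$. Hence $|h_t|\geq\kappa$ on $\partial T$ for some $\kappa>0$ independent of $t$ and $u^*$. By homotopy invariance of the degree, the points $g_y(u^*)$ cover the ball of radius $\kappa$ about $g_z(u^*)$.

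Finally, we show that the graphs over $D_0$ are open in their leaves. Let $p$ lie on the graph of $g_y|_{D_0}$, and assume that $\dim L_p>k$. Then $L_p$ contains a $C^1$ curve from $p$ whose initial velocity is non-zero and annihilated by $du$. Points $p'$ of this curve near $p$ are at positive distance from the graph of $g_y$. But Lemma~\ref{l:integral} gives $d(p',Q_{y_j})=d(p,Q_{y_j})\to0$, a contradiction. So $\dim L_p\leq k$, and the claim follows from invariance of domain. Over a slightly smaller ball the graphs are plaques, and so $z$ is regular by Proposition~\ref{p:local}.
\end{proof}

\section{Parallel Normal Fields}

\begin{definition}[Parallel Fields]
A horizontal field along a vertical curve of regular points is \emph{parallel} if, in each box, it has the form $\sum b_i\nabla f_i$ with locally constant coefficients $b_i$.
\end{definition}

The transverse coordinates of two boxes are locally $C^1$ functions of one another, so this does not depend on the box. By Proposition~\ref{p:local}, parallel transport is a linear isometry between horizontal spaces.

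The next lemma is the analogue of the equifocality of singular Riemannian foliations (see \cite{AT}, \cite{LT}). As in \cite{Wi} and \cite{LT}, the tool is the symplectic form on Jacobi fields.

\begin{lemma}[Equifocality]\label{l:equifocal}
If $\xi$ is parallel along a vertical curve of regular points, then $\exp\circ\,\xi$ is a vertical curve.
\end{lemma}
\begin{proof}
Work in a box. Fix constants $b_i$, and set $\varphi=\sum b_if_i$ and $E(x)=\exp_x\nabla\varphi$. The map $E$ is locally Lipschitz. It is enough to show that it is vertical on each level set of $f$.

Let $x$ be a point at which all $\nabla f_i$ are differentiable. There $\Hess\varphi$ exists and is symmetric. Let $c(t)=\exp_x(t\nabla\varphi)$, and let $e\in V_x$. Then $dE(e)=J(1)$, where $J$ is the Jacobi field along $c$ with $J(0)=e$ and $J'(0)=\Hess\varphi\,e$.

Fix $\zeta\in H_{c(1)}$. Consider the geodesics, of varying speed, with velocity $c'(1)+s\zeta$ at time $1$. They are horizontal, so for small $s$ their velocities at time $0$ have the form $\sum b_i(s)\nabla f_i(x(s))$. The functions $b_i(s)$ are differentiable at $s=0$. The variation field $K$ therefore satisfies
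$$K(1)=0,\qquad K'(1)=\zeta,\qquad K'(0)=\Hess\varphi\,K(0)+\sum b_i'(0)\nabla f_i.$$
Since $\langle J,K'\rangle-\langle J',K\rangle$ is constant and $e$ is orthogonal to each $\nabla f_i$,
$$\langle J(1),\zeta\rangle=\langle e,\Hess\varphi\,K(0)\rangle-\langle\Hess\varphi\,e,K(0)\rangle=0.$$
Thus $dE(V_x)\subseteq V_{E(x)}$ for almost every $x$.

Now fix a direction in the $u$-coordinates. By Fubini's theorem and Lemma~\ref{l:vertical}(1), $E$ is vertical on almost every segment in that direction with $f$ constant. By Lemma~\ref{l:vertical}(2) it is vertical on all of them. Lemma~\ref{l:vertical}(3) completes the proof.
\end{proof}

\begin{lemma}[Regularity Along Horizontal Geodesics]\label{l:propagate}
Let $x$ be regular, and let $y=\exp_xv$ with $v\in H_x$. If $\dim L_y\geq\dim L_x$, then the dimensions are equal and $y$ is regular.
\end{lemma}
\begin{proof}
Let $m=\dim H_x$, and let $W$ be a box about $x$. Let $O$ be the image of $TM|_W$ under the time-one geodesic flow. Then $N=H\cap O$ is closed in the open set $O$, and is a topological manifold of dimension $n+m$. Let $\zeta\in N$ be the image of $v$.

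We make the following observation. If $\zeta_j\in H_{y_j}$ converge to $\zeta$, and $e_j\in H_{y_j}$ converge to $e$, then $e\in H_y$. Indeed, for small fixed $s$ the vectors $\zeta_j+se_j$ eventually lie in $N$, and hence so does $\zeta+se$.

Trivialise $TM$ near $y$, and let $\pi$ be the resulting projection onto $H_y$ along $V_y$. Define $\Theta$ to send a vector in $N$ near $\zeta$ to its base point and its image under $\pi$. Then $\Theta$ is injective near $\zeta$. Otherwise, normalised differences of vectors with the same image would subconverge to a unit vector in $V_y$, contradicting the observation.

The target of $\Theta$ has dimension $n+\dim H_y\leq n+m$. By invariance of domain, $\dim H_y=m$ and $\Theta$ is a homeomorphism near $\zeta$ onto an open set. So for $y'$ near $y$ we have $\pi(H_{y'})=H_y$, and $H_{y'}$ contains a vector of $N$ tending to $\zeta$ as $y'\to y$. By the observation, $\dim H_{y'}=m$ and $H_{y'}\to H_y$. Every $y'$ near $y$ now satisfies the hypothesis of the lemma, so the horizontal spaces are continuous at $y'$ too. Thus $y$ is regular.
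\end{proof}

\begin{proposition}[Regularity Along Leaves]\label{p:saturated}
The set of regular points is saturated.
\end{proposition}
\begin{proof}
The set of regular points is open. So it is enough to take a $C^1$ path $\alpha:[0,1]\to L$ in a leaf, with $\alpha(a)$ regular for $a<1$, and to show that $q=\alpha(1)$ is regular. Let $k=\dim L$. Let $\tau_a:H_{\alpha(0)}\to H_{\alpha(a)}$ be parallel transport, and set
$$\beta_a(v)=\exp(\tau_av),\qquad 0\leq a<1.$$

Choose $\delta>0$ such that $2\delta$ is less than the number $\rho$ of Proposition~\ref{p:local} at $\alpha(0)$, and $4\delta$ is less than the injectivity radius on the $4\delta$-neighbourhood of $\alpha$. Require also that for $|v|\leq2\delta$ the point $\beta_0(v)$ lies in a box about $\alpha(0)$, and that the horizontal part of $d_v\beta_0(e)$ has length at least $|e|/2$ for every $e$. From now on $|v|\leq2\delta$. Each curve $a\mapsto\beta_a(v)$ is vertical by Lemma~\ref{l:equifocal}, and so lies in a leaf of dimension $k$. By Lemma~\ref{l:propagate} it consists of regular points.

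We first note that
\begin{equation}\label{e:transverse}
\text{the length of the horizontal part of }d_v\beta_a(e)\text{ does not depend on }a.
\end{equation}
Indeed, in a box about $\beta_a(v)$, the point $f(\beta_{a'}(v'))$ is independent of $a'$ for $(a',v')$ near $(a,v)$. And by Proposition~\ref{p:local}(2), the length of the horizontal part of a vector is determined by its image under $df$ and the value of $f$. In particular, $f\circ\beta_a$ is a local $C^1$ diffeomorphism.

We next show that $\tau_a$ has a limit as $a\to1$. Fix $v$ with $|v|=\delta$. By Proposition~\ref{p:local}(1), the distance $r_0$ from a graph through $\beta_0(-2v)$ is $C^1$ near the arc $\{\beta_0(tv)\mid|t|\leq1\}$. It has unit gradient, is locally constant on leaves, and increases at unit rate along this arc. Fix $a<1$. The local formula
$$r=r_0\circ\beta_0\circ(f\circ\beta_a)^{-1}\circ f$$
gives compatible germs along the embedded arc $\{\beta_a(tv)\mid|t|\leq1\}$, and so defines a $C^1$ function on a neighbourhood of that arc. This function is locally constant on leaves, and $|\nabla r|=1$ by \eqref{e:transverse}.

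For $a'$ close to $a$, put $c(t)=\beta_a(tv/\delta)$ and $\tilde c(t)=\beta_{a'}(tv/\delta)$, where $|t|\leq\delta$. Then $r(c(t))=r(\tilde c(t))=t+2\delta$. Shortest paths between points of these two arcs stay in the domain of $r$. Hence for $0\leq t\leq\delta$,
$$d(c(-\delta),\tilde c(t))\geq t+\delta,\qquad d(\tilde c(-\delta),c(t))\geq t+\delta.$$
Let $Z=\exp_{c(t)}^{-1}\tilde c(t)$ and $\tilde Z=\exp_{\tilde c(t)}^{-1}c(t)$, and let $\ell(t)$ be their common length. Expanding the distance functions from $c(-\delta)$ and $\tilde c(-\delta)$ to second order gives
$$\langle c',Z\rangle\geq-C\ell^2,\qquad\langle\tilde c',\tilde Z\rangle\geq-C\ell^2.$$
Here $C$ depends only on $\delta$ and on the metric near $\alpha([0,1])$. By the first variation formula, $(\ell^2/2)'\leq2C\ell^2$. Thus
$$d(\beta_a(v),\beta_{a'}(v))\leq e^{2C\delta}\,d(\alpha(a),\alpha(a'))$$
for all $a'$ close to $a$. Since $C$ does not depend on $a$, the curve $a\mapsto\beta_a(v)$ is Lipschitz on $[0,1)$. Apply this to the vectors of a basis. We find that $\tau_a$ converges to a linear isometry $\tau_1$, whose image is $H_q$ because $L$ is $C^1$.

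Define $\beta_1=\exp\circ\,\tau_1$ and $\Sigma=\{\beta_1(v)\mid|v|<\delta\}$. By Lemma~\ref{l:vertical}(2), each curve $a\mapsto\beta_a(v)$ is vertical on the closed interval $[0,1]$. So the leaves through $\Sigma$ have dimension $k$, and $V_{\beta_a(v)}\to V_{\beta_1(v)}$ as $a\to1$. Letting $a\to1$ in \eqref{e:transverse} shows that $\Sigma$ is transverse to these leaves. By Lemma~\ref{l:baire}, $\Sigma$ contains a regular point. This point is joined to $q$ by a horizontal geodesic, and both lie in leaves of dimension $k$. By Lemma~\ref{l:propagate}, $q$ is regular.
\end{proof}

\section{Leaf Closures}

We can now prove the main result of this chapter.

\begin{theorem}[Closures are Transnormal]\label{t:closure}
Let $\F$ be a transnormal system with $C^1$ leaves on a complete smooth Riemannian manifold $M$.
\begin{enumerate}
\item The leaves of maximal dimension form an open dense set, which is the set of regular points. On this set $\F$ is locally given by $C^{1,1}$ Riemannian submersions.
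\item The closures of the leaves are the fibres of a transnormal submetry. In particular, they are closed embedded $C^{1,1}$ submanifolds and form a transnormal system.
\end{enumerate}
\end{theorem}
\begin{proof}
The set $S$ of non-regular points is closed, and is saturated by Proposition~\ref{p:saturated}. If it is non-empty, then $d_S$ is constant on leaves by Lemma~\ref{l:integral}. So the closure $K$ of a leaf of regular points consists of regular points. In each box $K$ is a union of level sets of $f$, and hence $K$ is saturated. Thus $d_K$ is constant on every leaf. Since $K$ is connected, its leaves all have the same dimension $k$.

Let $y\in M$. A shortest geodesic from $K$ to $y$ is horizontal, so $y=\exp_zv$ with $z\in K$, $v\in H_z$, and $|v|=d_K(y)$. By Lemma~\ref{l:propagate}, $\dim L_y\leq k$, and equality implies that $y$ is regular. This holds for every such $K$, so the regular points are exactly the points on leaves of maximal dimension. Together with Lemma~\ref{l:baire} and Proposition~\ref{p:local}, this proves (1).

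Keep the same notation. We have $\overline{L_z}\subseteq K$. The distance from $\overline{L_z}$ is constant on $K$ and vanishes at $z$, so $\overline{L_z}=K$. Every point of $L_y$ is at distance $|v|$ from $K$. Conversely, parallel transport of $v$ and Lemma~\ref{l:equifocal} show that every point of $L_z$ is within $|v|$ of $L_y$. Therefore
$$|d_{L_y}-d_K|\leq d_K(y)\qquad\text{on }M.$$
Regular points are dense, so $K$ can be chosen with $d_K(y)$ arbitrarily small. Hence $d_{L_y}$ is constant on every leaf, and by continuity on every leaf closure. It follows that the leaf closures form an equidistant partition of $M$. Let $P:M\to Y$ be the corresponding submetry. Its fibres are saturated.

Fix a fibre $L$ of $P$, and let $\eps$, $c$, $w$ be as in Proposition~\ref{p:criterion}. Choose regular points $x_j\to c(\eps)$. Let $c_j$ be a geodesic that arrives at $x_j$ at time $\eps$ along a shortest path from $L$. It is horizontal for $\F$, since $L$ is saturated. The shortest path from $L$ to $c(\eps)$ is unique, and so $c_j\to c$.

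Since $d(w,L_{x_j})=d(c(\eps),L_{x_j})\to0$, there are points $w_j\in L_{x_j}$ converging to $w$. Transport $c_j'(\eps)$ to $w_j$ along a path in this leaf. Let $\tilde c_j$ be the geodesic with the resulting velocity at time $\eps$. Applying Lemma~\ref{l:equifocal} to all multiples of the parallel field, we see that $\tilde c_j(t)$ and $c_j(t)$ lie in the same leaf for every $t$. A subsequence of $\tilde c_j$ converges to a geodesic $\tilde c$ with $\tilde c(\eps)=w$ and $P\circ\tilde c=P\circ c$. By Proposition~\ref{p:criterion}, $P$ is transnormal. Its fibres form a transnormal system by Theorem~\ref{t:equifocal}.
\end{proof}

\section{Smooth Leaves}

To improve the regularity of the closures we need three known results.

\begin{theorem}[Regularity Results]\label{t:known}
Let $P:M\to Y$ be a submetry defined on a smooth Riemannian manifold.
\begin{enumerate}
\item Over the open dense set $Y_{\mathrm{reg}}$ of regular points of $Y$, the map $P$ is a $C^{1,1}$ Riemannian submersion.
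\item If all fibres over $Y_{\mathrm{reg}}$ are $C^r$ submanifolds, where $r\geq2$, then so are all fibres.
\item Let $K\subseteq M$ be a $C^1$ submanifold. Assume that for all $x,x'\in K$ there is a germ of a smooth diffeomorphism of $M$ taking the germ $(K,x)$ to the germ $(K,x')$. Then $K$ is smooth.
\end{enumerate}
\end{theorem}
\begin{proof}
See \cite[Theorem 1.2]{KL}, \cite[Theorem 1.4]{LW}, and \cite[Theorem B]{Wk}, respectively.
\end{proof}

\begin{theorem}[Smoothness of Closures]\label{t:smooth}
If the leaves of a transnormal system on a complete smooth Riemannian manifold are smooth, then so are their closures.
\end{theorem}
\begin{proof}
Let $P:M\to Y$ be the submetry of Theorem~\ref{t:closure}. We first show that a fibre $K$ consisting of regular points of $\F$ is smooth. Let $x,x'\in K$. Take parallel transports from $x$ to points of $L_x$ converging to $x'$. A subsequence converges to a linear isometry $\tau:H_x\to H_{x'}$. By Lemma~\ref{l:equifocal},
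$$P(\exp_xv)=P(\exp_{x'}\tau v)\qquad\text{for all }v\in H_x.$$
The boxes are smooth, and $v\mapsto f(\exp_xv)$ is a local diffeomorphism at $0\in H_x$. So there are smooth coordinates $(u,v)$ centred at $x$ in which $K$ is defined by the condition $\exp_xv\in K$. The same holds at $x'$. The map $(u,v)\mapsto(u,\tau v)$ takes $(K,x)$ to $(K,x')$, and $K$ is smooth by Theorem~\ref{t:known}(3).

By Theorem~\ref{t:known}(2), it remains to show that every $x\in P^{-1}(Y_{\mathrm{reg}})$ is a regular point of $\F$. Near $x$ the fibres are level sets of a $C^{1,1}$ submersion, and so have uniformly positive reach. Choose a fibre $K$ of regular points of $\F$ so close to $x$ that all points near $x$ have a unique nearest point on $K$. Write $x=\exp_zv$, where $z\in K$ and $|v|=d_K(x)$.

Extend $v$ to a parallel field $\xi$ on a small plaque through $z$. By Lemma~\ref{l:equifocal}, $\exp\circ\,\xi$ maps this plaque continuously into $L_x$. Each image point $\exp\xi(z')$ is at distance $|v|$ from $K$, so $z'$ is its nearest point on $K$. The map is therefore injective near $z$, and $\dim L_x\geq\dim L_z$. By Lemma~\ref{l:propagate}, $x$ is regular. This completes the proof.
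\end{proof}

\begin{corollary}
If $M$ has positive sectional curvature, or is a non-negatively curved symmetric space, then every transnormal system on $M$ with $C^1$ leaves has smooth leaf closures.
\end{corollary}
\begin{proof}
On such manifolds all fibres of transnormal submetries are smooth \cite[Theorem 1.5]{LW}. Apply Theorem~\ref{t:closure}.
\end{proof}

\end{document}
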